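\documentclass{article}

\usepackage{enumerate}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gain}{gain}

\begin{document}

\title{Optimal gradient estimates under large scale Ricci curvature on graphs}
\author{Claude}
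\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kempton, Lippner and M\"unch proved that $|\nabla_R P_tf|^2\le 2RD^{R-1}\|f\|_\infty^2/t$ on graphs of degree at most $D$ that are non-negatively curved at scale $R$. We find the optimal form of this estimate. For all $R\geq1$ and $D\ge3$ the best constant is $(D-1)^{\lfloor (R-1)/2\rfloor}$ up to an absolute factor. As $t\to\infty$ it converges to $\Theta/\pi$ for an explicit number $\Theta=\Theta(R,D)$. Under the same hypothesis we prove a Li-Yau inequality, which holds with every coefficient larger than $\Theta$ and fails with every smaller one. We also obtain volume doubling, the parabolic Harnack inequality, and a Buser inequality of optimal order.
\end{abstract}

\section{Introduction}

The Bakry-Emery and Ollivier curvatures of a graph are computed in very small balls, and so they can be negative on graphs that look flat from a distance. Kempton, Lippner and M\"unch~\cite{KLM} introduced a curvature $K_R$ with an adjustable scale $R$, for which the hexagonal lattice satisfies $K_2\geq0$. Their Harnack and Buser inequalities rest on the following decay estimate~\cite[Theorem~1.9]{KLM}: if $K_R\ge0$ and all degrees are at most $D$, then
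\begin{equation}\label{eq:old}
|\nabla_RP_tf|^2\le \frac{2RD^{R-1}}{t}\,\|f\|_\infty^2 .
\end{equation}

Much has since been learned at scale one. M\"unch~\cite{Mu1} proved \eqref{eq:old} for $R=1$, with constant $1$, assuming only non-negative Ollivier curvature. He also identified the condition $K_1\ge0$ with non-negative Ollivier sectional curvature~\cite{Mu2}; see~\cite{CMS} for further uses of it. For bounded degree, non-negative Ollivier curvature implies polynomial growth~\cite{BCH}, and it implies volume doubling if there are finitely many triangles~\cite{BC}. Li-Yau inequalities on graphs were first obtained under non-linear curvature conditions~\cite{BHLLMY}. Under $CD(0,\infty)$, Guo, Huang and Huang~\cite{GHH} proved doubling and the Poincar\'e inequality, and Ding, Liu and Zhou~\cite{DLZ} proved a Li-Yau inequality with a sufficiently large coefficient. These results do not cover graphs with $K_R\geq 0$ for $R\ge2$, and we know of no improvement of \eqref{eq:old} in that range.

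In this paper we determine how much the condition $K_R\geq0$ smooths the heat flow. The exponent $R-1$ in \eqref{eq:old} can be replaced by $\lfloor (R-1)/2\rfloor$, and by nothing smaller. For large times we find the exact constant, which is attained by a periodic chain of trees. The same constant is the threshold for a Li-Yau inequality.

Sections~\ref{sec:notation} and~\ref{sec:constants} fix the notation and the constants. The gradient estimates are stated in Section~\ref{sec:estimates}, and the Li-Yau and volume estimates in Section~\ref{sec:liyau}. The proofs are collected in Section~\ref{sec:proofs}.

\subsection{Notation}\label{sec:notation}

Fix integers $R\ge1$ and $D\ge3$, and put $q=D-1$ and $k=\lfloor (R-1)/2\rfloor$. Graphs $G=(V,E)$ are simple and connected, finite or infinite, with degrees at most $D$. We write $d$ for the graph distance, $B_r(x)$ for closed balls, and $\cR=\{(x,y):d(x,y)\le R\}$. Let
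\[
\Delta f(x)=\sum_{y\sim x}(f(y)-f(x)),\qquad \Gamma f(x)=\frac12\sum_{y\sim x}(f(y)-f(x))^2,\qquad \cE(f)=\sum_x\Gamma f(x).
\]
The heat semigroup $P_t=e^{t\Delta}$ has kernel $p_t$, and $M=I+\Delta/(2D)$ is the symmetric kernel of the lazy random walk. The $R$-gradient and its descending part are
\[
|\nabla_Rf|(x)=\max_{y\in B_R(x)}|f(x)-f(y)|,\qquad \nabla_R^-f(x)=\max_{y\in B_R(x)}(f(x)-f(y)).
\]

For $0<d(x,y)\le R$, the curvature $K_R(x,y)$ is the infimum of $\Delta|\nabla_Rf|(x)-\Delta f(y)+\Delta f(x)$ over all $f$ with $f(y)-f(x)=|\nabla_Rf|(x)=1$. Let $\cG$ be the class of graphs with $K_R\ge0$ everywhere. By~\cite[Theorem~1.12]{KLM}, $G\in\cG$ is equivalent to the existence of transport maps:
\begin{enumerate}
\item[(T)] For every $(x,y)\in\cR$ there is an injection $\phi:B_1(y)\setminus B_R(x)\to B_1(x)$ with $d(z,\phi(z))\le R$ for all $z$.
\end{enumerate}
By the same theorem, the quadratic and exponential curvatures of~\cite{KLM} define the same class. Unless stated otherwise, $c,C>0$ denote constants depending only on $R$ and $D$.

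\subsection{The two constants}\label{sec:constants}

\begin{definition}
Let $s_0=1$ and $s_j=Dq^{j-1}$ for $j\ge1$. We set
\begin{align}
\Lambda&=\Big(\sum_{0\le j<\lceil R/2\rceil}\sqrt{s_j}+\sum_{0\le j<\lfloor R/2\rfloor}\sqrt{s_j}\Big)^2,\notag\\
\Theta&=\max_{\substack{a,b,h\in\Z_{\ge0}\\ a+b+2h=R}}\Big(a+bq^h+2\sum_{j=0}^{h-1}q^j\Big)\Big(a+bq^{-h}+\sum_{j=0}^{h-1}\big(q^{-j}+q^{-j-1}\big)\Big).\label{eq:theta}
\end{align}
\end{definition}

The two factors in \eqref{eq:theta} are the volume and the resistance of one period of a chain of trees. Summing a geometric series gives $\Lambda\le4(D/q)(1-q^{-1/2})^{-2}q^k$. Together with the choice $h=k$, $b=1$ in \eqref{eq:theta}, this shows
\begin{equation}\label{eq:compare}
\Lambda\le 70\,q^k\le70\,\Theta .
\end{equation}
For $R\le2$ we have $\Lambda=\Theta=R^2$, whatever the degree. For $R=3$ we have $\Theta=\max\{9,(D+1)^2/(D-1)\}$. For fixed $R\ge3$ and $D\to\infty$, we have $\Theta\sim D^k$ if $R$ is odd and $\Theta\sim2D^k$ if $R$ is even.

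\subsection{Gradient estimates}\label{sec:estimates}

We begin with explicit bounds that hold at all times.

\begin{theorem}\label{thm:explicit}
Let $G\in\cG$, $f\in\ell^\infty(V)$ and $t>0$.
\begin{enumerate}[(i)]
\item $\displaystyle |\nabla_RP_tf|^2\le\frac\Lambda t\,\big\|P_tf^2-(P_tf)^2\big\|_\infty\le\frac\Lambda t\,\|f\|_\infty^2$.
\item If $f\ge0$, then $\displaystyle\big|\nabla_R\sqrt{P_tf}\big|^2\le\frac\Lambda t\,\big\|P_t(f\log f)-P_tf\log P_tf\big\|_\infty\le\frac{\Lambda}{et}\,\|f\|_\infty$.
\end{enumerate}
\end{theorem}

Part (ii) improves~\cite[Theorem~1.9(ii)]{KLM}. The proof given there requires $f\ge1$, and in that case the middle norm above is at most $\|f\log f\|_\infty$.

Our main result describes the best possible bound,
\[
\cN(t)=\sup\big\{|\nabla_RP_tf|^2(x):\ G\in\cG,\ x\in V,\ \|f\|_\infty\le1\big\}.
\]

\begin{theorem}\label{thm:sharp}
For all $R\ge1$ and $D\ge3$ the following hold.
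\begin{enumerate}[(i)]
\item $72^{-2}\min\{1,\Theta/t\}\le\cN(t)\le70\min\{1,\Theta/t\}$ for every $t>0$.
\item $\displaystyle\lim_{t\to\infty}t\,\cN(t)=\Theta/\pi$.
\end{enumerate}
\end{theorem}

In particular $\Theta\le\pi\Lambda$, so $\Lambda$, $\Theta$ and $q^k$ agree up to absolute factors. Replacing $f$ by $1+f$ shows that Theorem~\ref{thm:explicit}(ii) has the optimal order as well. The same is true of the two standard applications.

\begin{corollary}\label{cor:buser}
Let $G\in\cG$. If $f$ is bounded and $-\Delta f=\lambda f$ with $\lambda>0$, then $|\nabla_Rf|^2\le2e\Lambda\lambda\|f\|_\infty^2$. If $G$ is finite, with spectral gap $\lambda_1$ and edge expansion $h(G)=\min_{0<|S|\le|V|/2}|\partial S|/|S|$, then $\lambda_1\le11\Lambda\,h(G)^2$. Both constants are optimal up to absolute factors.
\end{corollary}

The exact constant comes from the following estimate of Bakry-Emery type.

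\begin{theorem}\label{thm:BE}
For every $\alpha>\Theta$ there is $n=n(R,D,\alpha)$ such that, for all $G\in\cG$ and $g:V\to\R$,
\[
|\nabla_RM^ng|^2\le\alpha\,M^{n+R}\,\Gamma g .
\]
\end{theorem}

\subsection{Li-Yau inequality and volume doubling}\label{sec:liyau}

For positive solutions there is a pointwise estimate which involves no norm of the initial datum.

\begin{theorem}\label{thm:LY}
For every $\alpha>\Theta$ there is $N=N(R,D,\alpha)$ such that, for all $G\in\cG$ and all $f>0$ for which $u=P_tf$ is finite,
\[
\Big(\frac{\nabla_R^-u}{u}\Big)^2-\alpha\,\frac{\Delta u}{u}\le\frac Nt\qquad(t>0).
\]
For $\alpha<\Theta$ no such $N$ exists.
\end{theorem}

One cannot use $|\nabla_Ru|$ here, as the functions $f(x)=e^{ax}$ on $\Z$ show when $a\to\infty$. The proofs rely on the following geometric result.

\begin{theorem}\label{thm:doubling}
Let $G\in\cG$, $o\in V$, $r\ge1$ and $f:V\to\R$, and let $\bar f$ be the mean of $f$ on $B_r(o)$. Then
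\[
|B_{2r}(o)|\le C|B_r(o)|,\qquad \sum_{x\in B_r(o)}(f(x)-\bar f)^2\le Cr^2\sum_{\substack{x,y\in B_{2r}(o)\\x\sim y}}(f(x)-f(y))^2 .
\]
\end{theorem}

By Delmotte's theorem~\cite{Del}, graphs in $\cG$ therefore satisfy Gaussian bounds and the parabolic Harnack inequality. The general route from doubling through Harnack to Li-Yau is also taken in~\cite{DLZ}, and by Baudoin and Yang~\cite{BY} for diffusions. The induction on scales used below is designed to lose nothing in the coefficient. The numbers $n$ and $N$ come from a compactness argument and are not explicit, and we do not decide the endpoint $\alpha=\Theta$.

\section{Proofs}\label{sec:proofs}

\subsection{Coupling and the explicit estimates}

We first restate (T) as a coupling; for $R=1$ compare~\cite{Mu2}.

\begin{lemma}\label{lem:coupling}
Each $G\in\cG$ carries a Markov kernel $\mathbf M$ on $\cR$ such that $\mathbf M((x,y),\cdot)$ has marginals $M(x,\cdot)$ and $M(y,\cdot)$. It can be chosen to commute with graph isomorphisms.
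\end{lemma}

\begin{proof}
Let $A^R=\{z:d(z,A)\le R\}$. By the weighted form of Hall's theorem, a coupling supported on $\cR$ exists if $M(y,A)\le M(x,A^R)$ for all $A\subset V$. If $x\notin A^R$, this follows from (T). If $x\in A^R$ and $y\notin A$, then $M(y,A)\le\frac12\le M(x,A^R)$. If $y\in A$, put $A'=V\setminus A^R$. The first case, with $x$ and $y$ exchanged, gives $M(x,A')\le M(y,(A')^R)\le1-M(y,A)$, as required. Among all couplings supported on $\cR$, take the unique one of least $\ell^2$ norm.
\end{proof}

Running $\mathbf M$ at the times of a Poisson process of rate $2D$ gives a process $(X_t,Y_t)$ in $\cR$ whose coordinates both have generator $\Delta$. In particular, as in~\cite[Theorem~1.6]{KLM},
\begin{equation}\label{eq:commute}
|\nabla_RMg|\le M|\nabla_Rg|,\qquad|\nabla_RP_tg|\le P_t|\nabla_Rg| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
We use the semigroup interpolation of~\cite{KLM}, but we estimate each half of a geodesic from $X_s$ to $Y_s$ from its own endpoint.

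Attach to each vertex $x$ exactly $D-\deg(x)$ half-loops, that is, steps from $x$ to $x$ which are their own reverse. Let $T_j(x,z)$ count the walks of length $j$ from $x$ to $z$ in which no step is followed by its reverse. Then
\[
T_0=I,\qquad T_1=\Delta+D,\qquad T_2=T_1^2-D,\qquad T_{j+1}=T_1T_j-qT_{j-1}\quad(j\ge2).
\]
So $T_j$ commutes with $P_t$. It is non-negative, has row sums $s_j$, and satisfies $T_j(x,z)\ge1$ when $d(x,z)=j$. Splitting a geodesic in the middle, we obtain for all $g$ and $(a,b)\in\cR$
\begin{equation}\label{eq:half}
|g(a)-g(b)|\le\sum_{j<\lceil R/2\rceil}\sqrt{2T_j\Gamma g(a)}+\sum_{j<\lfloor R/2\rfloor}\sqrt{2T_j\Gamma g(b)} .
\end{equation}

Start the coupling at $(x,y)\in\cR$ and let $g_s=P_{t-s}f$. For every $s\in[0,t]$ we have $|P_tf(x)-P_tf(y)|^2\le\E|g_s(X_s)-g_s(Y_s)|^2$. Integrate over $s$, then apply \eqref{eq:half} and Minkowski's inequality. With $F=2\int_0^tP_s\Gamma g_s\,ds$ this yields
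\[
\sqrt t\,|P_tf(x)-P_tf(y)|\le\sum_{j<\lceil R/2\rceil}\sqrt{T_jF(x)}+\sum_{j<\lfloor R/2\rfloor}\sqrt{T_jF(y)}\le\sqrt{\Lambda\|F\|_\infty}.
\]
Since $\partial_sP_s(g_s^2)=2P_s\Gamma g_s$, we have $F=P_tf^2-(P_tf)^2$. This proves (i).

For (ii) we may assume $\inf f>0$. The triangle inequality in $L^2$ gives
\[
\big|\sqrt{P_tf(x)}-\sqrt{P_tf(y)}\big|^2\le\E\big|\sqrt{g_s(X_s)}-\sqrt{g_s(Y_s)}\big|^2,
\]
so the same argument applies with $F=2\int_0^tP_s\Gamma\sqrt{g_s}\,ds$. The inequality $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ gives $\partial_sP_s(g_s\log g_s)\ge2P_s\Gamma\sqrt{g_s}$. Hence $F\le P_t(f\log f)-P_tf\log P_tf$. The last expression is homogeneous of degree one in $f$, and it is at most $1/e$ when $f\le1$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:explicit} extends to the weighted graphs of~\cite{KLM} with jump rates $Q(x,y)\ge Q_{\min}>0$ on edges and total rates at most $D$. For $x\notin A^R$, testing $K_R(x,y)\geq0$ with $1_{\{y\}}+r1_A$ and letting $r\to\infty$ gives $Q(y,A)\le Q(x,A^R)$, which is all that Lemma~\ref{lem:coupling} needs. One then takes $T_j=((\Delta+D)/Q_{\min})^j$ and $s_j=(D/Q_{\min})^j$, and the constant becomes $\Lambda/Q_{\min}$. The remaining results are proved for simple graphs only.
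\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:buser}]
The first bound is Theorem~\ref{thm:explicit}(i) with $t=1/(2\lambda)$. For the second we follow Ledoux~\cite{Led}. If $\|f\|_\infty\le1$, then $|\langle1_S,\Delta P_sf\rangle|\le|\partial S|\sqrt{\Lambda/s}$. Integrating and using duality, we get for $|S|\le|V|/2$
\[
2\sqrt{\Lambda t}\,|\partial S|\ge\|1_S-P_t1_S\|_1=2\big(|S|-\langle1_S,P_t1_S\rangle\big)\ge(1-e^{-\lambda_1t})|S|.
\]
Take $t=1/\lambda_1$.

For optimality, join the roots of two $q$-ary trees of depth $k$ by an edge. This graph has diameter at most $R$, so it lies in $\cG$. The cut at the middle edge shows $h(G)\le q^{-k}$ and $\lambda_1\le2q^{-k}$. An eigenfunction $f$ for $\lambda_1$ changes sign, so $\max|\nabla_Rf|\ge\|f\|_\infty$. Thus the first constant must be at least $q^k/2$. The first bound also gives $\lambda_1\ge1/(2e\Lambda)$, so $\lambda_1/h(G)^2\ge q^k/(140e)$.
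\end{proof}

\subsection{The extremal chains}\label{sec:chains}

Call a positive $R$-periodic sequence $(w_i)_{i\in\Z}$ \emph{admissible} if $1/q\le w_i/w_{i-1}\le q$ for all $i$. Put
\[
\Vol=\sum_{i=1}^R\min\{w_{i-1},w_i\},\qquad\Res=\sum_{i=1}^R\frac1{w_i}.
\]

\begin{lemma}\label{lem:theta}
The maximum of $\Vol\cdot\Res$ over admissible sequences is $\Theta$. It is attained by a sequence of powers of $q$ with minimum $1$.
\end{lemma}

\begin{proof}
The product depends only on the $R$ increments of $\log_qw_i$. Fix their signs. The product is then a sum of exponentials of linear forms, so it is convex. Its domain is a lattice unit cube intersected with the hyperplane where the increments sum to zero, and this polytope has integer vertices. We may therefore assume that $\log_qw$ is a closed path with steps $0,\pm1$ and range $\{0,\dots,h\}$.

A step between the levels $j$ and $j+1$ contributes $q^j$ to $\Vol$ and $(q^{-j}+q^{-j-1})/2$ to $\Res$. A flat step at level $j$ contributes $q^j$ and $q^{-j}$. For each $j<h$, set aside one upward and one downward step between $j$ and $j+1$. Each remaining step contributes at most $\xi$ and $1/\xi$, for some $\xi\in[1,q^h]$. The resulting product is convex in each $\xi$, so it is bounded by a term of \eqref{eq:theta}. Conversely, that term is realized by $a$ flat, $h$ upward, $b$ flat and $h$ downward steps, in this order.
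\end{proof}

Fix such a maximizer and put $v_i=\min\{w_{i-1},w_i\}$. Take disjoint layers $V_i$ of size $v_i$, and join $V_i$ to $V_{i+1}$ by a simple biregular bipartite graph with $w_i$ edges, periodically in $i$. This is possible because $v_i$ and $v_{i+1}$ divide $w_i$, and $w_i\le v_iv_{i+1}$. Indeed, the last inequality could fail only for $(w_{i-1},w_i,w_{i+1})=(1,q,1)$. In that case lowering $w_i$ to $1$ would preserve $\Vol$ and increase $\Res$. The resulting graph $G_*$ has degrees $(w_{i-1}+w_i)/v_i\le D$.

We check (T) for $G_*$. Every period contains a bridge, namely an index with $w_i=1$. One bridge and its translates cut $G_*$ into blocks of $R$ layers, with a single vertex at each end. Two vertices of a block are at distance at most $R-1$, by going through one of its ends. For vertices in different blocks, the distance is the difference of their layer indices. So $d(x,y)=R$ holds exactly when these indices differ by $R$. In that case match upper neighbors with upper neighbors and lower with lower. For $d(x,y)<R$ condition (T) is empty. Hence $G_*\in\cG$.

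Let $H$ equal $H_i$ on $V_i$, where $H_0=0$ and $H_{i+1}-H_i=1/(w_i\Res)$. Then $H$ is harmonic, $H_{i+R}=H_i+1$, and the energy of $H$ on one period is $1/\Res$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
The upper bound follows from Theorem~\ref{thm:explicit}, \eqref{eq:compare} and $\cN\le4$. For the lower bound let $m=\lfloor8\sqrt{t/\Theta}\rfloor+1$ and $f=(1-|H|/m)_+$ on $G_*$. The spectral theorem gives
\[
\|P_tf-f\|_2^2\le t\,\cE(f)=\frac{2t}{m\Res}.
\]
Suppose that $|\nabla_RP_tf|\le1/(8m)$ everywhere. Pair each of the $m\Vol$ vertices $x$ with $-m/2\le H(x)<m/2$ with its translate $x'$ by $2m$ periods. Then $f(x)-f(x')\ge1/2$, while $P_tf(x)-P_tf(x')\le1/4$. So each pair contributes at least $1/32$ to $\|P_tf-f\|_2^2$. This gives $m^2\Theta\le64t$, which is false. Hence $\cN(t)\ge(8m)^{-2}$, and $m\le9\max\{1,\sqrt{t/\Theta}\}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}(ii)]
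On $G_*$ the process $H(X_t)$ is a martingale with bounded jumps and bracket $\int_0^t2\Gamma H(X_s)\,ds$. The layer index modulo $R$ is an irreducible finite Markov chain with stationary law $v_i/\Vol$, under which $2\Gamma H$ has mean $2/\Theta$. By the martingale central limit theorem, $(H(X_t)-H(X_0))/\sqrt t$ converges in law to a centered Gaussian variable $Z$ of variance $2/\Theta$.

Let $f=\sgn H$ and $\xi>0$, and choose $x_\pm$ with $H(x_\pm)=\pm\lfloor\xi\sqrt t\rfloor$. Then $P_tf(x_+)-P_tf(x_-)\to2\,\mathbb P(|Z|<\xi)$, and $d(x_+,x_-)\le2R\lfloor\xi\sqrt t\rfloor$. Therefore $\liminf\sqrt{t\cN(t)}\ge\mathbb P(|Z|<\xi)/\xi$. As $\xi\to0$ the right side tends to $\sqrt{\Theta/\pi}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LY} for $\alpha<\Theta$]
Let $\lambda>0$, let $f$ equal $f_i$ on $V_i$, and put $J_i=w_{i-1}(f_i-f_{i-1})$. The equation $\Delta f=\lambda f$ reads
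\[
J_{i+1}=J_i+\lambda v_if_i,\qquad f_{i+1}=f_i+J_{i+1}/w_i .
\]
The transfer matrix over one period has positive entries, determinant $1$, and trace $2+\lambda\Vol\Res+O(\lambda^2)$. Its Perron eigenvector gives a positive solution with $f_{i+R}=\rho f_i$, where $\rho>1$ and $\rho+1/\rho=2+\Theta\lambda+O(\lambda^2)$. Then $u=P_tf=e^{\lambda t}f$ satisfies $(\nabla_R^-u/u)^2\ge(1-1/\rho)^2=(\Theta+o(1))\lambda$. Let $t\to\infty$ and then $\lambda\to0$.
\end{proof}

\subsection{Volume doubling and the Poincar\'e inequality}

Let $G\in\cG$. Given a set $A$, call a path \emph{descending} if each step lowers the distance to $A$.

\begin{lemma}\label{lem:monotone}
Suppose $d(x,y)=R$ and $d(y,A)=d(x,A)+R$. For each length, there are at least as many descending paths from $y$ as from $x$.
\end{lemma}

\begin{proof}
A descending neighbor $x'$ of $x$ lies outside $B_R(y)$. By (T) we can assign to it, injectively, a vertex $y'\in B_1(y)$ with $d(x',y')\le R$. Then $d(y',A)\le d(y,A)-1$. So $y'$ is a descending neighbor of $y$, and $(x',y')$ again satisfies the hypothesis. Induct on the length.
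\end{proof}

Let $Z$ be a non-empty set of vertices at distance $nR$ from $o$, where $n\ge1$. The \emph{cone} with apex $o$ and base $Z$ has height $n$ and layers
\[
L_i=\{x:d(o,x)=iR,\ d(x,Z)=(n-i)R\},\qquad0\le i\le n .
\]
Write $x\to y$ if $x\in L_i$, $y\in L_{i+1}$ and $d(x,y)=R$. Ancestors and descendants refer to chains of zero or more arrows. Every vertex of the cone lies on a chain from $o$ to $Z$.

For $x\in L_i$ let $d^\pm(x)$ count the paths of length $R$ from $x$ to $L_{i\pm1}$, where $L_{-1}=L_{n+1}=\emptyset$. These are exactly the descending paths of length $R$ for $A=Z$ and $A=\{o\}$, respectively. By Lemma~\ref{lem:monotone},
\begin{equation}\label{eq:degrees}
x\to y\quad\Longrightarrow\quad d^+(x)\ge d^+(y)\quad\text{and}\quad d^-(x)\le d^-(y).
\end{equation}
We call $d^+(o)\le D^R$ the \emph{width} of the cone. Property \eqref{eq:degrees} is familiar from Pl\"unnecke's commutative graphs, for which a polynomial bound like \eqref{eq:poly} below is known; see Petridis~\cite{Pe1,Pe2}. For doubling we need a relative bound.

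\begin{lemma}\label{lem:cone}
There are constants $C_\beta$ such that every cone of height $n$ and width at most $\beta$ satisfies
\[
|L_n|\le C_\beta\Big(\frac nm\Big)^{\beta-1}\cdot\frac1m\sum_{i=0}^m|L_i|\qquad(1\le m\le n).
\]
\end{lemma}

\begin{proof}
We prove this by induction on $\beta$, together with
\begin{equation}\label{eq:poly}
|L_j|\le(j+1)^{\beta-1}.
\end{equation}
If $\beta=1$, all layers are single vertices. Let $\beta\ge2$, and let $\lesssim$ hide constants depending only on $\beta$.

\emph{Splitting.} Let $o=x_0\to\dots\to x_\ell=v$ with $\ell\geq 1$, let $j\ge\ell$, and let $U\subset L_j$ contain no descendant of $v$. Partition $U$ into the sets $U^h$, $0\le h<\ell$, of vertices that descend from $x_h$ but not from $x_{h+1}$. If $U^h\ne\emptyset$, the cone with apex $x_h$ and base $U^h$ consists of ancestors of $U$ that descend from $x_h$ but not from $x_{h+1}$. So these cones are pairwise disjoint, and their widths are at most $d^+(x_h)-1\le\beta-1$. Taking $\ell=j$ and $U=L_j\setminus\{v\}$ gives $|L_j|\le1+j(j+1)^{\beta-2}$, which proves \eqref{eq:poly}.

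Let $\xi=d^+-d^-$. By \eqref{eq:degrees} it does not increase along arrows. Fix $\tau\in\{0,1\}$ and put $U_i=\{x\in L_i:\xi(x)\ge\tau\}$. Suppose $\xi(v)<\tau$ for some $v\in L_\ell$. Then we can split $U_j$, and all the resulting cones lie in $\{\xi\ge\tau\}$. Apply the induction hypothesis to the cone with apex $x_h$, with $r-h$ in place of $m$, and sum over $h$. This gives
\begin{equation}\label{eq:split}
|U_j|\lesssim\Big(\frac nr\Big)^{\beta-2}\cdot\frac1r\sum_{i\le r}|U_i|\qquad(2\ell\le r\le j\le n).
\end{equation}

\emph{Counting paths.} For $i<n$ let $E_i=\sum_{L_i}d^+=\sum_{L_{i+1}}d^-$, and let $E_{-1}=0$. Then
\[
|L_{i+1}|\le E_i\le\beta|L_i|,\qquad E_i-E_{i-1}=\sum_{x\in L_i}\xi(x).
\]
Choose $m_0$ with $(1+1/\beta)^{m_0}>\beta(m_0+1)^{\beta-1}$. For $m<16m_0$ the lemma follows from \eqref{eq:poly}, so assume $m\ge16m_0$. Some vertex of $L_{m_0}$ has $\xi\le0$. Otherwise $\xi\ge1$ on all layers up to $m_0$, so that $E_i-E_{i-1}\ge E_i/\beta$ for $i\le m_0$, contradicting \eqref{eq:poly}.

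Let $\mu=m^{-1}\sum_{i\le m}|L_i|$. By averaging, choose $\ell\in[m/8,m/4]$ and $r\in[m/2,m)$ with $|L_\ell|,|L_r|\lesssim\mu$.

\emph{Case 1: $\xi\ge0$ on $L_\ell$.} Take $\tau=1$. As $\xi\ge0$ on all earlier layers too, we have $\sum_{i\le\ell}|U_i|\le E_\ell\lesssim\mu$. Apply \eqref{eq:split} with $(m_0,\ell)$ in place of $(\ell,r)$. It gives $|U_j|\lesssim(n/m)^{\beta-2}\mu/m$ for $j\ge\ell$. Hence
\[
|L_n|\le E_{n-1}\le E_\ell+\beta\sum_{\ell<j<n}|U_j|\lesssim(n/m)^{\beta-1}\mu .
\]

\emph{Case 2: $\xi<0$ somewhere on $L_\ell$.} Take $\tau=0$. By \eqref{eq:split}, $Y=\max_{j\ge r}|U_j|\lesssim(n/m)^{\beta-2}\mu$. Since $\xi$ is integer valued,
\[
E_j-E_{j-1}\le\beta|U_j|-|L_j\setminus U_j|\le(\beta+1)Y-|L_j|\qquad(r<j<n).
\]
For each such $j$, either $E_j\le E_{j-1}$ or $E_j\le\beta|L_j|\le\beta(\beta+1)Y$. Thus $|L_n|\le E_{n-1}\le\max\{E_r,\beta(\beta+1)Y\}$, which suffices.
\end{proof}

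\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
By Lemma~\ref{lem:cone}, each sphere about $o$ of radius $nR$ with $m\le n\le2m$ has at most $C|B_{mR}(o)|/m$ vertices. Every vertex of $B_{2mR}(o)\setminus B_{mR}(o)$ is within distance $R$ of one of these spheres. So $|B_{2mR}(o)|\le C|B_{mR}(o)|$. Together with the degree bound, this gives doubling at all radii.

For the Poincar\'e inequality we use the argument of Kusuoka and Stroock~\cite{KS}. Let $t=4\Lambda r^2$. By Theorem~\ref{thm:explicit},
\begin{equation}\label{eq:overlap}
\sum_z\min\{p_t(x,z),p_t(y,z)\}\ge\frac12\qquad(x,y\in B_r(o)).
\end{equation}
Let $\rho\ge r$ and $\chi=(1-d(o,\cdot)/\rho)_+$, and let $P_t'$ be the semigroup killed outside $B_\rho(o)$. The spectral theorem and the symmetry of $P_t'$ give
\[
\|\chi\|_2^2-t\,\cE(\chi)\le\langle\chi,P_t'\chi\rangle\le\sum_z\chi(z)^2P_t'1(z).
\]
By doubling, $\cE(\chi)\le C\rho^{-2}\|\chi\|_2^2$. Taking $\rho$ to be a large constant multiple of $r$, we find $z\in B_\rho(o)$ with $P_t'1(z)\ge7/8$. Let $x\in B_r(o)$. Gluing the couplings of Lemma~\ref{lem:coupling} along a geodesic, we can couple the walks from $x$ and $z$ so that they stay within distance $d(x,z)+R$ forever. So the walk from $x$ stays in $\Omega=B_{3\rho+R}(o)$ up to time $t$ with probability at least $7/8$.

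Let $\tilde p$ be the heat kernel of the subgraph induced on $\Omega$, and let $\tilde\cE$ be its energy. The kernel $\tilde p$ dominates the kernel killed outside $\Omega$, so it satisfies \eqref{eq:overlap} with $1/4$ in place of $1/2$. By Cauchy-Schwarz, $\tilde p_{2t}(x,y)\ge1/(16|\Omega|)$ for $x,y\in B_r(o)$. Therefore
\[
\frac{|B_r(o)|}{8|\Omega|}\sum_{x\in B_r(o)}(f(x)-\bar f)^2\le\sum_{x,y\in\Omega}\tilde p_{2t}(x,y)(f(x)-f(y))^2\le4t\,\tilde\cE(f).
\]
By doubling, this is the Poincar\'e inequality with $B_{Cr}(o)$ on the right. The dilation is reduced to $2$ by the usual covering argument: cover $B_r(o)$ by boundedly many balls of radius $cr$, and compare the means on neighboring balls.
\end{proof}

Give each edge weight $1$, and add a loop of weight $2D-\deg(x)$ at each vertex $x$. The resulting walk is $M$. By Delmotte's theorem~\cite{Del}, doubling and the Poincar\'e inequality imply the following, where $w\ge0$ is any solution of the heat equation on $V\times[t-2r,t]$:
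\begin{align}
M^n(x,z)&\le C|B_{\sqrt n}(x)|^{-1}e^{-c\,d(x,z)^2/n},\label{eq:upper}\\
p_t(x,z)&\ge c|B_{\sqrt t}(x)|^{-1}&&\text{if }d(x,z)\le\sqrt t,\label{eq:lower}\\
w(z,t-r)&\le Cw(x,t)&&\text{if }d(x,z)\le\sqrt r.\label{eq:harnack}
\end{align}
For finite $G$ one may apply that theorem to $G\times\Z$ and project.

We will need one consequence: uniformly in $G\in\cG$ and $x\in V$,
\begin{equation}\label{eq:invariant}
\sum_{a\sim b}|M^n(x,a)-M^n(x,b)|\longrightarrow0\qquad(n\to\infty).
\end{equation}
Indeed, $\cE(M^n(x,\cdot))\le2D\,M^n(x,x)/n$ by the spectral theorem. By \eqref{eq:upper}, doubling and Cauchy-Schwarz, the edges in $B_{K\sqrt n}(x)$ contribute at most $C_K/\sqrt n$. By \eqref{eq:upper} and doubling, the contribution of the other edges tends to zero as $K\to\infty$, uniformly in $n$.

\subsection{The sharp Bakry-Emery estimate}

We pass to a local limit, a method brought to discrete curvature by Salez~\cite{Sal}. In the limit we will find the periodic structure of Section~\ref{sec:chains}.

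A \emph{network} is a graph $G\in\cG$ with a function $g$ given up to an additive constant, so that its oriented edges are marked by the increments of $g$. A function of one or more vertices is \emph{equivariant} if it depends measurably on the isomorphism class of the network with these vertices distinguished. A random rooted network $(G,g,o)$ is \emph{unimodular} if the mass transport principle $\E\sum_zF(o,z)=\E\sum_zF(z,o)$ holds for all equivariant $F\ge0$.

We use two facts from~\cite[Section~2]{AL}. It suffices to check mass transport for $F$ supported on adjacent pairs. In a unimodular network, a property that holds almost surely at the root holds almost surely at every vertex. We abbreviate $\E F(o)$ to $\E F$. Mass transport gives $\E MF=\E F$ and $\E\Gamma(F,g)=-\E[F\Delta g]$ for equivariant $F\in L^2$, provided $\E\Gamma g<\infty$. Here $\Gamma(\cdot,\cdot)$ is the bilinear form of $\Gamma$.

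\begin{lemma}\label{lem:rigid}
Let $(G,g,o)$ be unimodular with $\E\Gamma g<\infty$, and suppose that $\Delta g$ is almost surely constant on $V$. Then $\E|\nabla_Rg|^2\le\Theta\,\E\Gamma g$.
\end{lemma}

\begin{proof}
\emph{Step 1: normalization.} On any graph of degree at most $D$ we have
\begin{equation}\label{eq:crude}
|\nabla_Rg|^2\le CM^R\Gamma g,
\end{equation}
so $\gamma=|\nabla_Rg|$ lies in $L^2$. Since $Mg-g$ is constant, \eqref{eq:commute} gives $\gamma\le M\gamma$. Both sides have the same expectation, so $\Delta\gamma=0$. Then $\E\Gamma\gamma=0$, and $\gamma$ is constant on $V$. We may assume $\E\gamma^2>0$. Bias the law by $\gamma^2$, which preserves unimodularity, and replace $g$ by $g/\gamma$. Now $|\nabla_Rg|\equiv1$, and we must show $\E\Gamma g\ge1/\Theta$.

\emph{Step 2: a doubly stochastic transport.} Call $(a,b)\in\cR$ \emph{tight} if $g(a)-g(b)=1$. A tight pair has $Mg(a)-Mg(b)=1$, so $\mathbf M$ moves it to tight pairs only. By connectedness, every vertex $a$ is the first entry of a tight pair.

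Let $\pi_0(a,\cdot)$ be uniform on the vertices $b$ with $(a,b)$ tight. Let $\pi_t$ be the measure on $\cR$ obtained by running the coupling from $\pi_0$ for time $t$. Its row sums are $1$. For bounded equivariant $F$, mass transport gives
\[
\E\Big[F(o)\Big(\sum_a\pi_t(a,o)-1\Big)\Big]=\E\sum_b\pi_0(o,b)\big(P_tF(b)-P_tF(o)\big),
\]
which tends to $0$ by Theorem~\ref{thm:explicit}. A weak $L^2$ limit point $\pi$ of $\pi_t$ is therefore an equivariant doubly stochastic kernel supported on tight pairs.

\emph{Step 3: optimal circulations.} A \emph{circulation} is a bounded equivariant function $\theta\ge0$ on oriented edges whose inflow and outflow agree at every vertex. Put
\[
\gain(\theta)=\E\sum_{z\sim o}\theta(o,z)\Big(g(o)-g(z)-\frac1R\Big).
\]
If $\theta\neq0$, bias the root by its outflow. Let $Z_0=o,Z_1,\dots$ be the walk whose transition probabilities are proportional to $\theta$. By mass transport, the network seen from $Z_i$ is stationary. So $\gain(\theta)$ is a positive multiple of the expectation of $g(Z_0)-g(Z_R)-1$, and hence $\gain(\theta)\le0$. Call $\theta$ \emph{optimal} if its gain is zero. In that case every directed path of length $R$ in its support has tight endpoints.

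Spread the mass $\pi(a,b)$ evenly over the geodesics from $a$ to $b$. This gives a circulation with gain $\E\sum_b\pi(o,b)(1-d(o,b)/R)\ge0$. It is optimal, and it has positive outflow at every vertex.

Countable sums of optimal circulations with small positive coefficients are optimal. So some optimal $\theta$ maximizes the expected out-degree of the root in its support $\vec E$. This support almost surely contains that of any other given optimal circulation. From now on, directed paths are taken in $\vec E$, and $d^+,d^-\ge1$ denote the out- and in-degrees in $\vec E$. We claim:
\begin{enumerate}
\item[$(*)$] Every directed path of length $R+1$ is a geodesic, and every geodesic with the same initial and final vertex is directed.
\end{enumerate}
Consider all pairs $(\eta,\eta')$, where $\eta$ is a directed path of length $R+1$ and $\eta'$ is a path in $G$ of length $|\eta'|\le R+1$ with the same initial and final vertex. Repeated vertices are allowed. For each pair, move an amount $\eps\min_{e\in\eta}\theta(e)$ of flow from $\eta$ to $\eta'$. For small $\eps=\eps(R,D)$ the result is a circulation. By mass transport, its gain is the expected sum of $\eps\min_{e\in\eta}\theta(e)\,(R+1-|\eta'|)/R$ over the pairs starting at $o$. The gain cannot be positive, so $|\eta'|=R+1$ always. The new circulation is then optimal, so every $\eta'$ lies in $\vec E$. This proves $(*)$. In particular no edge occurs in $\vec E$ with both orientations, and $d^++d^-\le D$.

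\emph{Step 4: periodicity.} Suppose a directed path of length $R$ leads from $a$ to $b$. By $(*)$, each out-neighbor $b'$ of $b$ is at distance $R+1$ from $a$. By (T) we can assign to it, injectively, a vertex $a'\in B_1(a)$ with $d(a',b')\le R$. By $(*)$ again, $a'$ is an out-neighbor of $a$. Hence $d^+(b)\le d^+(a)$, and symmetrically $d^-(a)\le d^-(b)$. The stationarity of $(Z_i)$ forces equality in both.

So along any directed path $x=x_0,x_1,\dots$, the sequence $(d^+(x_i),d^-(x_i))_i$ is $R$-periodic. It depends only on $x$, because we can prepend to all such paths the same directed path of length $R$. Call it the \emph{type} of $x$. If $(x,z)\in\vec E$ and $x$ has type $\sigma$, then $z$ has the shifted type $S\sigma$. Note that $S$ is a bijection of the finite set of possible types.

\emph{Step 5: the energy.} Fix a type $\sigma=(d_i^+,d_i^-)_i$ of positive probability. Let $A_i$ be the event that $o$ has type $S^i\sigma$, and put $v_i=\mathbb P(A_i)$. Mass transport gives
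\[
w_i:=v_id_i^+=v_{i+1}d_{i+1}^- .
\]
The sequence $(w_i)$ is admissible, since $w_i/w_{i-1}=d_i^+/d_i^-$. Moreover $v_i\le\min\{w_{i-1},w_i\}$.

Start from the law conditioned on $A_i$, and move the root along a uniformly chosen outgoing edge. By mass transport and the last display, we obtain the law conditioned on $A_{i+1}$. Let $\delta_i$ be the expected drop of $g$ in this step. Directed paths of length $R$ have tight endpoints, so $\sum_{i=1}^R\delta_i=1$. Jensen's inequality, Cauchy-Schwarz and Lemma~\ref{lem:theta} now give
\[
\sum_{i=1}^R\E\Big[1_{A_i}\sum_{z:(o,z)\in\vec E}(g(o)-g(z))^2\Big]\ge\sum_{i=1}^Rw_i\delta_i^2\ge\Big(\sum_{i=1}^R\frac1{w_i}\Big)^{-1}\ge\frac1\Theta\sum_{i=1}^Rv_i .
\]
Sum over all types $\sigma$ of positive probability, and divide by $R$. The expected sum of squared increments over the outgoing edges at $o$ is thus at least $1/\Theta$. By mass transport the same holds for the incoming edges. These two sets of edges are disjoint, so $2\,\E\Gamma g\ge2/\Theta$.
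\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BE}]
Suppose the theorem fails. Then for each $n$ there are $G_n\in\cG$, a vertex $x_n$ and a function $g_n$ with
\[
|\nabla_RM^ng_n|(x_n)=1,\qquad M^{n+R}\Gamma g_n(x_n)<1/\alpha .
\]
Root $(G_n,g_n)$ at a vertex with law $M^{n+R}(x_n,\cdot)$. By \eqref{eq:invariant}, changing the exponent $n+R$ by a fixed amount changes this law by $o(1)$ in total variation. The probability that $\Gamma g_n>K$ somewhere within distance $j$ of the root is at most
\[
(2D)^jM^{n+R+j}1_{\{\Gamma g_n>K\}}(x_n)\le(2D)^j\big(1/K+o(1)\big).
\]
So the rooted networks are tight in the local topology. Let $(G,g,o)$ be a subsequential limit. It is unimodular by \eqref{eq:invariant}, and $G\in\cG$ because (T) is local. By Fatou's lemma, $\E\Gamma g\le1/\alpha$.

Fix $m$, and use the root law $M^{n-m}(x_n,\cdot)$, which has the same limit. By \eqref{eq:commute}, the value of $|\nabla_RM^mg_n|$ at the root has mean at least $1$. By \eqref{eq:commute} and \eqref{eq:crude}, its second moment is at most $CM^{n+R}\Gamma g_n(x_n)\le C$. Uniform integrability gives
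\begin{equation}\label{eq:persist}
\E|\nabla_RM^mg|\ge1\qquad\text{for all }m.
\end{equation}

Consider the Hilbert space of functions $f$ on $V$, modulo constants, with equivariant increments and finite squared norm $\E\Gamma f$. We have $\E\Gamma(\Delta f,f')=-\E[\Delta f\,\Delta f']$ and $(\Delta f)^2\le2D\,\Gamma f$. So $M$ is self-adjoint on this space, with $0\le M\le I$. Hence $M^mg$ converges in norm to a fixed point $\bar g$ with $\E\Gamma\bar g\le\E\Gamma g$. Being a fixed point modulo constants means that $\Delta\bar g$ is constant on $V$. By \eqref{eq:crude} and \eqref{eq:persist}, $\E|\nabla_R\bar g|\ge1$. Lemma~\ref{lem:rigid}, applied to $(G,\bar g,o)$, gives $1\le\Theta\,\E\Gamma\bar g\le\Theta/\alpha$. This is a contradiction.
\end{proof}

\subsection{The large time constant}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sharp}(ii)]
We interpolate with the Gaussian isoperimetric function, following Bakry and Ledoux~\cite{BL}. Let $\Phi$ be the standard normal distribution function, and define $U$ on $(-1,1)$ by $U(2\Phi(\xi)-1)=2\Phi'(\xi)$. Then $0<U\le\sqrt{2/\pi}$ and $U''=-1/U$.

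Fix $\alpha>\Theta$ and $\eps\in(0,1)$. Take $n$ from Theorem~\ref{thm:BE}, put $\bar M=M^{n+R}$, and let $\|f\|_\infty\le1-\eps$. Implied constants depend only on $R,D,\alpha,\eps$. For $0\le s\le t-1$ put $\tau=t-s$ and $g=P_\tau f$. By Theorem~\ref{thm:explicit}, $|\nabla_Rg|=O(\tau^{-1/2})$. Using that theorem twice, we also get
\[
|\nabla_R(I-M^n)P_tf|=|\nabla_RP_{t/2}(I-M^n)P_{t/2}f|=O(1/t).
\]
So \eqref{eq:commute} and Theorem~\ref{thm:BE} give
\[
\sqrt{2/\alpha}\,|\nabla_RP_tf|\le P_s\sqrt{2\bar M\Gamma g}+O(1/t).
\]
The function $U(g)$ is bounded below, and it varies by $O(\tau^{-1/2})$ over the range of $\bar M$. Therefore
\[
\sqrt{2\bar M\Gamma g}\le\frac{U(g)}{2\sqrt\tau}+\sqrt\tau\,\frac{\bar M\Gamma g}{U(g)}=\bar M\Big[\frac{U(g)}{2\sqrt\tau}+\sqrt\tau\,\frac{\Gamma g}{U(g)}\Big]+O(1/\tau).
\]
Taylor's formula gives $\Delta U(g)-U'(g)\Delta g=-\Gamma g/U(g)+O(\tau^{-3/2})$. Combining these estimates, we obtain
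\[
\sqrt{2/\alpha}\,|\nabla_RP_tf|\le-\partial_s\big(\sqrt\tau\,\bar MP_sU(g)\big)+O(1/\tau).
\]
Integration over $[0,t-1]$ yields $(t-1)\sqrt{2/\alpha}\,|\nabla_RP_tf|\le\sqrt{2t/\pi}+O(\log t)$. Thus $(1-\eps)^2\limsup t\,\cN(t)\le\alpha/\pi$. Let $\eps\to0$ and $\alpha\to\Theta$.
\end{proof}

\subsection{The Li-Yau inequality}

Fix $\alpha>\alpha'>\Theta$, say $\alpha'=(\alpha+\Theta)/2$, and take $n$ from Theorem~\ref{thm:BE} for $\alpha'$. In this section $c$ and $C$ may also depend on $\alpha$. Let $u(\cdot,t)=P_tf$ with $f>0$ bounded. We write the Li-Yau inequality as a family of linear inequalities. For $\gamma>0$ and $(x,y)\in\cR$ put
\[
W_\gamma(x,y,t)=u(y,t)-u(x,t)+\frac\gamma2\,u(x,t)+\frac\alpha{2\gamma}\,\Delta u(x,t).
\]
This is the sum of a solution in $x$ and a solution in $y$, so
\begin{equation}\label{eq:Wmean}
W_\gamma(x,y,t)=\E_{x,y}W_\gamma(X_r,Y_r,t-r)\qquad(0\le r\le t).
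\end{equation}
Since $\Delta u\ge-Du$, there is $\gamma_0=\gamma_0(D,\alpha)$ such that $W_\gamma\ge0$ at all times whenever $\gamma\ge\gamma_0$. The next lemma lets us lower $\gamma$.

\begin{lemma}\label{lem:gain}
There are $L,\eps>0$, depending only on $R,D,\alpha$, with the following property. Let $0<\gamma\le2\gamma_0$, $s=L/\gamma^2$ and $t\ge4s$. If $W_\gamma\ge0$ and $W_{2\gamma}\ge0$ on $\cR\times[t-4s,t]$, then $W_\gamma(x,y,t)\ge\eps\gamma\,u(x,t)$ for all $(x,y)\in\cR$.
\end{lemma}

\begin{proof}
We first choose $L$ large, in particular so that $\sqrt s\ge2(n+R+1)$. We then choose $\eps$ small in terms of $L$. The constants $c,C$ do not depend on $L$, $\eps$ or $\gamma$. Normalize $u(x,t)=1$, and suppose that $W_\gamma(x,y,t)<\eps\gamma$. Put $\underline W(z,\tau)=\min_{z'\in B_R(z)}W_\gamma(z,z',\tau)$. By \eqref{eq:Wmean},
\begin{equation}\label{eq:small}
P_r\underline W(\cdot,t-r)(x)\le\eps\gamma\qquad(0\le r\le4s).
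\end{equation}

\emph{Step 1: a priori bounds.} We have $W_\gamma-W_{2\gamma}=\frac\alpha{4\gamma}\Delta u-\frac\gamma2u$, evaluated at the first vertex. Since $W_{2\gamma}\ge0$ and $\alpha\ge1$, it follows that $\Delta u\le2\gamma^2u+4\gamma\underline W$ at time $t-4s$. Let $w\ge0$ be the bounded solution of the heat equation which equals $\underline W$ at that time. Then
\begin{equation}\label{eq:dtu}
\partial_\tau u=\Delta u\le2\gamma^2u+4\gamma w\qquad\text{on }V\times[t-4s,t].
\end{equation}
By \eqref{eq:small} and \eqref{eq:harnack}, $w(z,t-r)\le C\eps\gamma$ whenever $r\le2s$ and $d(x,z)\le\sqrt r$. Gronwall's inequality at the vertex $x$ gives
\[
1\le e^{4L}\big(u(x,t-2s)+C\eps L\big).
\]
For small $\eps$ we get $u(x,t-2s)\ge e^{-4L}/2$.

Put $\Omega=B_{\sqrt s}(x)$, $v=u(\cdot,t-s)$, $g=\log v$ and $\lambda=\Delta v/v$. By \eqref{eq:harnack},
\begin{equation}\label{eq:vlower}
v\ge ce^{-4L}\qquad\text{on }\Omega .
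\end{equation}
For small $\eps$, \eqref{eq:dtu} now gives $\lambda\le3\gamma^2$ on $\Omega$. The inequality $W_\gamma(z,z,t-s)\ge0$ gives $\lambda\ge-\gamma^2$.

Let $a\sim b$ be vertices of $\Omega$ with $v(b)\le v(a)$. From $W_\gamma(a,b,t-s)\ge0$ we get $1-v(b)/v(a)\le2\alpha\gamma$. Also $v(a)/v(b)\le D+\lambda(b)\le C$. Multiplying the two bounds gives $v(a)/v(b)-1\le C\gamma$. In summary,
\begin{equation}\label{eq:apriori}
|\lambda|\le3\gamma^2\ \text{ on }\Omega,\qquad|g(a)-g(b)|\le C\gamma\ \text{ for }a\sim b\text{ in }\Omega .
\end{equation}

\emph{Step 2: a lower bound for $\underline W$.} Let $\chi=(1-2d(x,\cdot)/\sqrt s)_+$, and let $z$ satisfy $\chi(z)>0$. With probability at least $c$, the coupling makes exactly $n$ steps in unit time. Since $W_\gamma\geq 0$,
\[
W_\gamma(z,z',t-s+1)\ge c\,\big(\mathbf M^nW_\gamma(\cdot,\cdot,t-s)\big)(z,z').
\]
During these steps the first coordinate stays in $\Omega$. For $a\in\Omega$ and $(a,b)\in\cR$, \eqref{eq:vlower} and $W_\gamma\ge0$ give
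\[
W_\gamma(a,b,t-s)\ge ce^{-4L}\,\frac{W_\gamma(a,b,t-s)}{v(a)}\ge ce^{-4L}\Big(g(b)-g(a)+\frac\gamma2+\frac\alpha{2\gamma}\lambda(a)\Big).
\]
Hence $\underline W(z,t-s+1)\ge ce^{-4L}F(z)$, where
\[
F=\frac\gamma2+\frac\alpha{2\gamma}M^n\lambda-|\nabla_RM^ng|\ge\frac\gamma2\Big(1-\frac{\alpha'}\alpha\Big)+\frac\alpha{2\gamma}\big(M^n\lambda-M^{n+R}\Gamma g\big).
\]
The last inequality uses Theorem~\ref{thm:BE} and $\sqrt{\alpha'X}\le\frac\alpha{2\gamma}X+\frac{\gamma\alpha'}{2\alpha}$.

\emph{Step 3: averaging.} The kernel $M$ is symmetric, and $|M^j\chi-\chi|\le2j/\sqrt s$. So \eqref{eq:apriori} gives
\[
\sum\chi\,\big(M^n\lambda-M^{n+R}\Gamma g\big)\ge\sum\chi\,(\lambda-\Gamma g)-C\gamma^2|\Omega|/\sqrt s .
\]
From $e^\xi-1-\xi^2/2\ge\sinh\xi$ we get $(\lambda-\Gamma g)(a)\ge\sum_{b\sim a}\sinh(g(b)-g(a))$. The summand is antisymmetric in $a$ and $b$. Summation by parts and \eqref{eq:apriori} therefore give $\sum\chi(\lambda-\Gamma g)\ge-C\gamma|\Omega|/\sqrt s$. By doubling, $\sum\chi\ge c|\Omega|$. Since $\gamma\le2\gamma_0$ and $1/\sqrt s=\gamma/\sqrt L$, we conclude that
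\[
\sum\chi F\ge\big(c-C/\sqrt L\big)\gamma|\Omega| .
\]
Fix $L$ so large that the bracket is at least $c/2$. Then \eqref{eq:small} with $r=s-1$, together with \eqref{eq:lower}, gives
\[
\eps\gamma\ge\frac c{|\Omega|}\sum_z\chi(z)\,\underline W(z,t-s+1)\ge ce^{-4L}\gamma .
\]
This is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LY} for $\alpha>\Theta$]
By monotone convergence we may assume that $f$ is bounded. Choose $\rho\in[1/2,1)$ with $1/\rho-\rho\le2\eps$, and put $N=4L/(\rho^{-2}-1)$. We claim that
\begin{equation}\label{eq:claim}
W_\gamma(\cdot,\cdot,t)\ge0\qquad\text{whenever }t\ge N/\gamma^2 .
\end{equation}
This is true for $\gamma\ge\gamma_0$. Suppose it is true for all $\gamma\ge\gamma_1$, where $\gamma_1\le\gamma_0$. Let $\gamma\in[\gamma_1,\gamma_1/\rho]$ and $t\ge N/(\rho\gamma)^2=(N+4L)/\gamma^2$. Lemma~\ref{lem:gain} applies and gives $W_\gamma\ge\eps\gamma u$ at time $t$. Moreover, $W_\gamma(x,x,t)\ge0$ says that $\alpha\Delta u\ge-\gamma^2u$. Hence
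\[
W_{\rho\gamma}\ge W_\gamma-\frac\gamma2\Big(\frac1\rho-\rho\Big)u\ge0 .
\]
So \eqref{eq:claim} holds for all $\gamma\ge\rho\gamma_1$, and by induction for all $\gamma>0$.

Finally, fix $(x,t)$ and put $\xi=\nabla_R^-u/u\geq 0$ at this point. For every $\gamma\ge\sqrt{N/t}$, \eqref{eq:claim} gives
\[
\xi^2-\alpha\,\frac{\Delta u}u\le(\gamma-\xi)^2 .
\]
The choice $\gamma=\max\{\xi,\sqrt{N/t}\}$ completes the proof.
\end{proof}

\end{document}
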